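\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{The threshold and the growth rate\\ for chromatic numbers of small spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
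Cherkashin and Voronov showed that the unit-distance graph on
$S^{n-1}(r)\subset\R^n$ needs at least $n+1$ colors for $n\geq3$ and
$r>1/2$. We prove that this bound stops being tight at $r=1/2+\Theta(1/n)$.
The threshold is sharp: it agrees asymptotically with the threshold for
covering the sphere by $n+1$ sets of diameter at most one. Previously a
larger chromatic number was known only for $r\geq1/2+C\sqrt{\ln n/n}$.

We also determine the growth beyond the threshold. If $r\to1/2$ and
$n(2r-1)\to\infty$, however slowly, then the chromatic number equals
$n\,(2r)^{(1+o(1))n}$. For $r=1/2+t/n$ it is asymptotic to $\kappa(t)n$,
where $\kappa$ is continuous and $\ln\kappa(t)\sim2t$ as $t\to\infty$.
The color classes are arbitrary sets.
\end{abstract}

\section{Introduction}
Write $S^{n-1}(r)$ for the set of vectors of length $r$ in $\R^n$. A coloring
of a set $M\subset\R^n$ is proper if points at distance one always receive
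different colors. The least number of colors in a proper coloring is the
chromatic number $\chi(M)$ of the unit-distance graph on $M$.

For $r>1/2$, Lov\'asz~\cite{Lovasz} obtained the bound
$\chi(S^{n-1}(r))\geq n$ by a topological argument. Cherkashin and Voronov
improved it, first for $n=3$~\cite{CV24} and then in all
dimensions~\cite[Theorem~1.1]{CV}, to
\begin{equation}\label{eq:CV}
\chi\bigl(S^{n-1}(r)\bigr)\geq n+1\qquad(n\geq3,\ r>1/2).
\end{equation}
Let $\rho_n$ be the supremum of the radii $r$ for which $S^{n-1}(r)$ is a
union of $n+1$ sets of diameter at most one. Equality holds in~\eqref{eq:CV}
for $1/2<r<\rho_n$, and the cover induced by a regular simplex
(see~\cite[\S1]{CV}) gives
\begin{equation}\label{eq:simplex}
\rho_n\geq r_\Delta(n)=\frac12+\frac{1+o(1)}{4n}.
\end{equation}
On the other hand, for fixed $r>1/2$ the chromatic number is exponential in
$n$. This is a theorem of Raigorodskii~\cite{Raigorodskii};
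see~\cite[\S5.4]{AKKR} for recent numerical bounds. Raigorodskii and
Sagdeev~\cite{RS} proved that~\eqref{eq:CV} is strict for large $n$ as soon
as $r\geq1/2+C\sqrt{\ln n/n}$. We close the gap between the two ranges
asymptotically.

\begin{theorem}\label{thm:threshold}
For every $\eps>0$ and all sufficiently large $n$,
\[
\chi\bigl(S^{n-1}(r)\bigr)\geq n+2\qquad\text{whenever}\quad
r-\tfrac12\geq(1+\eps)\bigl(\rho_n-\tfrac12\bigr).
\]
Here $\rho_n\leq1/2+(\pi e+o(1))/(8n)$. Moreover, there is an absolute
constant $c>0$ such that $\chi(S^{n-1}(r))\geq(1+c)n$ for all sufficiently
large $n$ and all $r\geq1/2+1.07/n$.
\end{theorem}

Our second theorem describes the passage from linear to exponential growth.
The topological obstruction accounts for about $n$ colors, and a cap of
diameter one occupies roughly a $(2r)^{-n}$ fraction of the sphere. It turns
out that the two effects multiply.

\begin{theorem}\label{thm:growth}
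For every $\eps\in(0,1)$ there are $r_0>1/2$ and $c,C>0$ such that, for all
$n\geq3$ and $1/2<r\leq r_0$,
\[
c\,n\,(2r)^{(1-\eps)n}\leq\chi\bigl(S^{n-1}(r)\bigr)
\leq C\,n\,(2r)^{(1+\eps)n}.
\]
\end{theorem}

The upper bound comes from a standard cover by caps, in the spirit of
Rogers~\cite{Rogers}; our contribution is the lower bound. In particular,
$O(n)$ colors suffice exactly when $r=1/2+O(1/n)$, and for fixed $t>0$ the
sphere of radius $1/2+t\ln n/n$ has chromatic number $n^{1+2t+o(1)}$. At the
critical scale there is a limit.

\begin{corollary}\label{cor:limit}
For every $t>0$ the limit
\[
\kappa(t)=\lim_{n\to\infty}\frac1n\,\chi\bigl(S^{n-1}(1/2+t/n)\bigr)
\]
exists. The function $\kappa$ is continuous and nondecreasing. It equals $1$
for $t\leq1/4$, exceeds $1$ for $t>\pi e/8$, and satisfies
$\ln\kappa(t)\sim2t$ as $t\to\infty$.
\end{corollary}

In the proofs we work on the unit sphere $S=S^{n-1}(1)$. Put
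$\delta=\delta(r)=\sqrt{4-r^{-2}}\in(0,2)$, so that
\begin{equation}\label{eq:scale}
r-\tfrac12=\delta^2/16+O(\delta^4),\qquad
\ln(2r)=\delta^2/8+O(\delta^4)\qquad(\delta\to0).
\end{equation}
For $x,y\in S$, the condition $\|rx-ry\|=1$ reads $\|x+y\|=\delta$. Let
$\chi_n(\delta)=\chi(S^{n-1}(r))$. Call $A\subset S$
\emph{$\delta$-admissible} if $\|x+y\|\geq\delta$ for all $x,y\in A$, that
is, if $rA$ has diameter at most one. Let $b_n(\delta)$ be the least number
of $\delta$-admissible sets covering $S$. This number is nondecreasing in
$\delta$, and Borsuk's theorem~\cite{Borsuk} says that $b_n(\delta)\geq n+1$.

Hopf~\cite{Hopf} showed that $n$ closed sets covering $S$ cannot avoid even a
single prescribed distance, and~\eqref{eq:CV} extends this to arbitrary sets
for distances less than two. The next theorem is a statement of the same kind
for any number of sets. It says that avoiding one distance close to the
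diameter is almost as hard as avoiding all larger distances.

\begin{theorem}\label{thm:compare}
For every $\eps\in(0,1/2)$ there are $n_0$ and $\delta_0>0$ such that, for
all $n\geq n_0$ and $0<\delta\leq\delta_0$,
\[
b_n\bigl((1-\eps)\delta\bigr)\leq\chi_n(\delta)\leq b_n(\delta).
\]
\end{theorem}

Neither a dimension nor a color is lost here, which is why the threshold in
Theorem~\ref{thm:threshold} is sharp. For Euclidean space, bounds proved in
the measurable setting have recently been carried over to arbitrary colorings
by Davies~\cite{Davies}; our argument does not use those results.

\paragraph{Structure of the paper.}
Section~\ref{sec:covers} collects estimates for $b_n(\delta)$.
Section~\ref{sec:patterns} turns a coloring into a cover by a local majority
vote, using the Frankl--R\"odl theorem, and proves
Theorems~\ref{thm:compare} and~\ref{thm:threshold}.
Section~\ref{sec:gauss} proves an asymptotic form of \v{S}id\'ak's inequality
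for odd Lipschitz functions. In Section~\ref{sec:growth} we deduce
Theorem~\ref{thm:growth} and Corollary~\ref{cor:limit}.

\section{Covers by sets of diameter one}\label{sec:covers}

Throughout this section $n\geq3$ and $0<\delta<2$. We begin with the upper
bounds.

\begin{lemma}\label{lem:upper}
We have $\chi_n(\delta)\leq b_n(\delta)$. For every $\eps>0$ there are
$\delta_0,C>0$, independent of $n$, such that
\[
b_n(\delta)\leq Cn\exp\bigl((1+\eps)n\delta^2/8\bigr)
\qquad\text{for }\delta\leq\delta_0.
\]
\end{lemma}
\begin{proof}
For the first claim we follow~\cite[Corollary~1.2]{CV}. The admissible sets
of a cover may be taken closed. Their interiors contain no pair with
$\|x+y\|=\delta$, since $y$ could be moved towards $-x$. The union of the
interiors is open and dense, so it contains a rotated copy of each finite
subset of $S$. The de Bruijn--Erd\H{o}s compactness theorem now applies.

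For $v\in S$, the cap $\{x\in S:\ip xv\geq\delta/2\}$ is $\delta$-admissible.
Let $\mu$ be its normalized measure. Write a standard Gaussian vector in
$\R^n$ as $(X_1,X')$ and put $\lambda=\delta/\sqrt{4-\delta^2}$. Since
$\|X'\|\leq\sqrt n$ with probability at least $1/2$, for every $\zeta>0$
\[
\mu=\PP(X_1\geq\lambda\|X'\|)\geq\tfrac12\PP(X_1\geq\lambda\sqrt n)
\geq c_\zeta e^{-(1+\zeta)\lambda^2n/2}.
\]
Caps form a family of VC-dimension at most $n+1$. By the epsilon-net
theorem~\cite{HW,BEHW}, some set of $O(n\mu^{-1}\ln(2/\mu))$ points of $S$
meets every cap of measure $\mu$. The caps of measure $\mu$ centered at these
points cover $S$. Thus $b_n(\delta)\leq C_\zeta n\mu^{-1-\zeta}$, and it
remains to take $\zeta$ and $\delta_0$ small.
\end{proof}

For the lower bounds we replace a cover by a family of functions.

\begin{lemma}\label{lem:functions}
Let $N=b_n(\delta)$. There are odd $1$-Lipschitz functions
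$f_1,\ldots,f_N:\R^n\to\R$ such that $\max_jf_j(x)\geq\delta/2$ whenever
$\|x\|\geq1$.
\end{lemma}
\begin{proof}
For $x,y\in S$ and $\lambda,\lambda'\geq0$,
\begin{equation}\label{eq:radial}
\|\lambda x+\lambda'y\|^2=(\lambda-\lambda')^2+\lambda\lambda'\|x+y\|^2.
\end{equation}
Let $A_1,\ldots,A_N$ be a cover by $\delta$-admissible sets and put
$C_j=\{\lambda x:x\in A_j,\ \lambda\geq1\}$. By~\eqref{eq:radial}, the
distance between $C_j$ and $-C_j$ is at least $\delta$. Take
$f_j(x)=\frac12(\dist(-x,C_j)-\dist(x,C_j))$.
\end{proof}

Larman and Tamvakis~\cite{LT} proved that $\rho_n\leq1/2+O(\ln n/n)$; see
also the survey~\cite{Kalai}. We need an estimate without the logarithm that
also allows more than $n+1$ sets. The counting step below is the one used by
B\'ar\'any and Lov\'asz~\cite{BL} for centrally symmetric polytopes. Let
$B^n$ be the closed unit ball.

\begin{proposition}\label{prop:volume}
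If $N=b_n(\delta)$, then
\[
\binom Nn\geq\frac{\delta^n}{\vol B^n}
\geq\Bigl(\frac{n\delta^2}{2\pi e}\Bigr)^{n/2}.
\]
\end{proposition}
\begin{proof}
Take the functions from Lemma~\ref{lem:functions}. For $y\in(0,\delta/2)^N$,
the set $\Omega=\{x:|f_j(x)|<y_j\text{ for all }j\}$ is a symmetric open
neighborhood of $0$ contained in $B^n$. To $x\in\partial\Omega$ assign the
nonempty signed set
\[
J(x)=\{(j,\sign f_j(x)):|f_j(x)|=y_j\}.
\]
A Lipschitz image of $\R^n$ in $\R^{n+1}$ is a null set. Hence, for almost
every $y$, all the sets $J(x)$ have at most $n$ elements. Fix such a $y$. We
claim that at least $2^n$ different signed $n$-sets occur as $J(x)$.

For $0<\eta<\min_jy_j$, define $\Psi:\partial\Omega\to\R^N\setminus\{0\}$ by
\[
\Psi_j(x)=\sign f_j(x)\cdot\max\{|f_j(x)|-y_j+\eta,\,0\}.
\]
This map is odd and continuous. By compactness, if $\eta$ is small, the
signed support of each $\Psi(x)$ is contained in some $J(x')$. Let $\Xi$ be
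an $(n-1)\times N$ matrix of independent standard Gaussian variables. By the
Borsuk--Ulam theorem, $\Xi\Psi$ vanishes at a pair of opposite points of
$\partial\Omega$. Almost surely every set of at most $n-1$ columns of $\Xi$
is independent. So at least two signed $n$-sets of the form $J(x')$ are
signed supports of vectors in $\ker\Xi$. By symmetry, a fixed signed $n$-set
has this property with probability $2^{1-n}$. The claim follows.

For an $n$-set $I$ of indices, put $F_I=(f_j)_{j\in I}$. If $J(x)$ is the set
$I$ with signs $\sigma_j$, then $(\sigma_jy_j)_{j\in I}\in F_I(B^n)$.
Integrating the claim over $y$ gives
\[
2^n(\delta/2)^N\leq(\delta/2)^{N-n}\sum_I\vol F_I(B^n).
\]
By Hadamard's inequality $|\det DF_I|\leq1$ almost everywhere, so
$\vol F_I(B^n)\leq\vol B^n$. Finally,
$\vol B^n=\pi^{n/2}/\Gamma(n/2+1)\leq(2\pi e/n)^{n/2}$.
\end{proof}

\section{From colorings to covers via intersection patterns}
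\label{sec:patterns}

We use the following theorem of Frankl and R\"odl~\cite[Theorem~1.15]{FR};
another proof was given by Keevash and Long~\cite[Theorem~6.4]{KL}.

\begin{theorem}[Frankl--R\"odl]\label{thm:FR}
For every size of a finite alphabet $\Sigma$ and every $\eta>0$ there is
$\gamma_0>0$ such that the following holds for large $n$. Let
$T\subset\Sigma^n$ consist of all words in which each letter $\sigma$ occurs
$n_\sigma$ times. Let $(N_{\sigma\sigma'})$ be an integer matrix with row and
column sums $(n_\sigma)$ and all entries at least $\eta n$. If
$\mathcal A,\mathcal A'\subset T$ both have at least $e^{-\gamma_0n}|T|$
elements, then there are $w\in\mathcal A$ and $w'\in\mathcal A'$ with
\[
\#\{i:w_i=\sigma,\ w'_i=\sigma'\}=N_{\sigma\sigma'}
\qquad\text{for all }\sigma,\sigma'\in\Sigma.
\]
\end{theorem}

We shall surround each point of $S$ by a finite cloud of radius comparable to
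$\delta$ and give the point the most frequent color of its cloud. For two
nearly antipodal points, Theorem~\ref{thm:FR} produces an edge between any
two large parts of their clouds. One real letter in the alphabet makes the
length of this edge exact for an arbitrary real $\delta$.

\begin{proposition}\label{prop:majority}
For every $\eps\in(0,1/2)$ there are $\gamma>0$ and $n_0$ with the following
property. If $n\geq n_0$, $n^{-1/2}\leq\delta\leq1$ and
$\chi_n(\delta)\leq e^{\gamma n}$, then
$b_n((1-\eps)\delta)\leq\chi_n(\delta)$.
\end{proposition}
\begin{proof}
All asymptotic estimates refer to fixed $\eps$ and $n\to\infty$, and are
uniform in the other data. Put
\[
B=\lceil1000/\eps^2\rceil,\qquad m=\lfloor(n-n^{3/4})/13\rfloor,\qquad
\ell=\lfloor\eps m/40\rfloor,\qquad W_0=2mB^2.
\]
We assume $n$ so large that $n\leq14m$. Let $M$ be the largest even integer
not exceeding $(2\delta^{-2}-1)W_0$. Then $\delta^2M\leq4mB^2$ and
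$M\leq B^2n^2$. Adjacent points of $S$ have inner product
$a=\delta^2/2-1\leq-1/2$. For $\tau\in[2,3]$ put
\[
W=W_0+2m(1+\tau^2),\qquad R=\sqrt{M+W}.
\]
As $\tau$ varies, $aR^2$ sweeps an interval of length at least $5m$. Fix
$\tau$ with $aR^2\in\Z$. The choice of $M$ gives
\begin{equation}\label{eq:slack}
0\leq W-\delta^2R^2/2\leq W-W_0+1\leq21m.
\end{equation}

Let $\Sigma=\{0,\pm1,\pm\tau,\pm B\}$, and let $T\subset\Sigma^n\subset\R^n$
consist of the words in which every nonzero letter occurs $m$ times. Then
$\|w\|^2=W$ for $w\in T$. Separating the letters $\pm\tau$ from the others,
write each word as $w=p(w)+\tau q(w)$, where $p(w)\in\{0,\pm1,\pm B\}^n$ and
$q(w)\in\{0,\pm1\}^n$.

\medskip\noindent\textit{Integer centers.}
For each $y\in S$ there is $x=x(y)\in\Z^n$ with
\begin{equation}\label{eq:center}
\|x\|^2=M,\qquad\|x-\sqrt M\,y\|\leq4\sqrt{Bn}.
\end{equation}
Note first that the squares of $k$ distinct integers sum to at least
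$(k^3-k)/12$. Hence the coordinates of an integer vector of squared norm at
most $M$ take only $O(n^{2/3})$ values.

Round the coordinates of $\sqrt M\,y$ towards zero to even integers. Then
switch them, one at a time, to rounding away from zero, and let $x^0$ be the
last vector in this sequence with $\|x^0\|^2\leq M$. The difference
$M-\|x^0\|^2$ is even and at most $4\sqrt M+4\leq8Bn$. By Lagrange's theorem
it equals $2(k_1^2+\cdots+k_4^2)$ with $k_i\in\Z$. Since $x^0$ has $o(n)$
distinct coordinates, it has four disjoint pairs of equal coordinates. Adding
$(k_i,-k_i)$ to the $i$th pair gives a vector $x$ with $\|x\|^2=M$. Its
distance from $\sqrt M\,y$ is at most $2\sqrt n+\sqrt{8Bn}$, which
proves~\eqref{eq:center}.

\medskip\noindent\textit{The clouds are large.}
For $x\in\Z^n$ with $\|x\|^2=M$, put $T_x=\{w\in T:\ip xw=0\}$. Then
$T_x=-T_x$, and $(x+w)/R\in S$ for $w\in T_x$.

Consider a random word with independent coordinates, in which each nonzero
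letter has probability $1/13$ and $0$ has probability $7/13$. Since
$n-13m\geq n^{3/4}$, we can choose $k=O(n^{2/3})$ disjoint index sets
$I_1,\ldots,I_k$, with $x$ constant on each, such that $|I_j|=13m_j$ for
integers $m_j$ with sum $m$. Suppose that every nonzero letter occurs exactly
$m_j$ times on each $I_j$, and that the word vanishes elsewhere. Then it
belongs to $T_x$. On each $I_j$ the prescribed list of multiplicities is the
mean of a multinomial distribution, and so is the most likely of at most
$(n+1)^7$ lists. Therefore
\[
\PP(T)\geq\PP(T_x)\geq(n+1)^{-7k}(7/13)^{n-13m}=e^{-o(n)}.
\]
All words of $T$ are equally likely, so $|T_x|\geq e^{-o(n)}|T|$.

\medskip\noindent\textit{The majority coloring.}
Take a proper coloring of $S$ with $\chi_n(\delta)$ colors. Give $y\in S$ a
new color that is most frequent among the points $(x(y)+w)/R$,
$w\in T_{x(y)}$. We show that the new color classes are
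$(1-\eps)\delta$-admissible.

Suppose that $y,y'$ have the same new color and $\|y+y'\|<(1-\eps)\delta$.
Put $x=x(y)$, $x'=x(y')$ and $v=x+x'$. By~\eqref{eq:center} and the choice
of $B$,
\[
\|v\|\leq2(1-\eps)B\sqrt m+8\sqrt{14Bm}\leq2(1-\eps/2)B\sqrt m.
\]
Together with~\eqref{eq:slack}, this shows that the integer
\[
P=\ip x{x'}-aR^2=\|v\|^2/2+W-\delta^2R^2/2
\]
satisfies
\begin{equation}\label{eq:P}
0\leq P\leq2B^2(1-\eps/4)m\leq2B^2(m-10\ell).
\end{equation}

Let $\mathcal A\subset T_x$ and $\mathcal A'\subset T_{x'}$ consist of the
words $w$ and $w'$ for which $(x+w)/R$ and $(x'-w')/R$ have the common
majority color. Both families have density at least $e^{-\gamma n-o(n)}$ in
$T$. Since $\ip xw=\ip{x'}{w'}=0$, these two points are adjacent exactly when
\begin{equation}\label{eq:target}
\ip w{w'}=P+\ip vw-\ip v{w'}.
\end{equation}

We make the right-hand side constant. As $\|v\|^2\leq B^2n$, Hoeffding's
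inequality shows that the random word violates one of the conditions
\[
|\ip v{p(w)}|\leq\ell/8,\qquad|\ip v{q(w)}|\leq\ell/8
\]
with probability at most $4\exp(-\ell^2/(128B^4n))\leq e^{-\gamma_1n}$, where
$\gamma_1>0$ depends only on $\eps$. The violating words therefore have
density at most $e^{-\gamma_1n+o(n)}$ in $T$. Take $\gamma_0$ from
Theorem~\ref{thm:FR} for seven letters and $\eta=\eps/1200$, and set
$\gamma=\frac12\min\{\gamma_0,\gamma_1\}$. Delete the violating words from
both families. In each family, keep only the words with the most frequent
value of the integer pair $(\ip v{p(w)},\ip v{q(w)})$, which takes at most
$n^2$ values. The remaining families have density at least $e^{-\gamma_0n}$.
On them, the right-hand side of~\eqref{eq:target} equals
$P+\alpha+\tau\beta$ for fixed integers $\alpha,\beta$ with
$|\alpha|,|\beta|\leq\ell/4$.

\medskip\noindent\textit{The pattern.}
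Put $c_1=\lfloor P/(2B^2)\rfloor$ and $c_2=P-2B^2c_1+\alpha$.
By~\eqref{eq:P}, $0\leq c_1\leq m-10\ell$, and $|c_2|\leq\ell/2$ for
large $n$. For nonzero letters set $N_{\sigma\sigma'}=\ell$, with the
exceptions
\[
N_{B,B}=N_{-B,-B}=\ell+c_1,\qquad N_{1,1}=\ell+c_2,\qquad
N_{\tau,1}=\ell+\beta.
\]
The row and column sums of this $6\times6$ block are at most $m-4\ell$.
Choose $N_{\sigma0}$ and $N_{0\sigma}$ to complete them to $m$, and put
$N_{00}=n-12m+\sum_{\sigma,\sigma'\neq0}N_{\sigma\sigma'}$. The row and the
column of the letter $0$ then have sum $n-6m$, and all entries are at least
$\ell/2\geq\eta n$. Theorem~\ref{thm:FR} gives words $w,w'$ in the remaining
families with this pattern. The letters sum to zero, so
\[
\ip w{w'}=\sum_{\sigma,\sigma'}\sigma\sigma'N_{\sigma\sigma'}
=2B^2c_1+c_2+\tau\beta=P+\alpha+\tau\beta.
\]
Thus~\eqref{eq:target} holds and the original coloring has a monochromatic
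edge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Lemma~\ref{lem:upper} gives the upper bound. It also gives
$\chi_n(\delta)\leq e^{\gamma n}$ for $\delta\leq\delta_0$, provided that
$\delta_0\leq1$ is small and $n$ is large. So
Proposition~\ref{prop:majority} applies when $\delta\geq n^{-1/2}$.
By~\eqref{eq:simplex} and~\eqref{eq:scale},
$\delta(r_\Delta(n))\sim2n^{-1/2}$. Hence for $\delta<n^{-1/2}$ the simplex
cover and~\eqref{eq:CV} give $b_n(\delta)\leq n+1\leq\chi_n(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $b_n(\delta)\leq n+1$, then $n\delta^2\leq2\pi e\,(n+1)^{2/n}$ by
Proposition~\ref{prop:volume}. With~\eqref{eq:scale}, this is the stated
bound on $\rho_n$.

Apply Theorem~\ref{thm:compare} with a small $\eps'$, specified below, and
let $r_0$ correspond to its $\delta_0$. For $r>r_0$ the sphere $S^{n-1}(r)$
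contains a copy of $S^{n-2}(r_0)$, whose chromatic number is exponential in
$n$ by~\cite{Raigorodskii}. We may therefore assume that $r\leq r_0$, and
then $\chi(S^{n-1}(r))\geq N:=b_n((1-\eps')\delta(r))$.

If $r-1/2\geq(1+\eps)(\rho_n-1/2)$, then
$\delta(r)\geq(\sqrt{1+\eps}-o(1))\,\delta(\rho_n)$ by~\eqref{eq:scale}.
Choose $\eps'$ with $(1-\eps')\sqrt{1+\eps}>1$. For large $n$ we get
$(1-\eps')\delta(r)>\delta(\rho_n)$, so $N\geq n+2$.

If $r\geq1/2+1.07/n$, then $n\delta(r)^2\geq17.12-o(1)$, while
$2\pi e<17.08$. For a small absolute $\eps'$,
Proposition~\ref{prop:volume} gives $\binom Nn\geq1.001^{n/2}$. This forces
$N\geq(1+c)n$ for an absolute constant $c>0$.
\end{proof}

\section{A Gaussian inequality for odd Lipschitz functions}\label{sec:gauss}

Proposition~\ref{prop:volume} only makes $b_n(\delta)/n$ grow like
$\sqrt n\,\delta$. Concentration of measure gives exponential growth in
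$n\delta^2$, but misses the factor $n$. For covers by caps, both features
follow from \v{S}id\'ak's inequality~\cite{Sidak}: the Gaussian measure of an
intersection of symmetric slabs is at least the product of their measures.
This use of the inequality goes back to Gluskin~\cite{Gluskin}. For general
covers we need a nonlinear version.

\begin{theorem}\label{thm:sidak}
For every $\eps>0$ there is $L_0\geq2$ such that the following holds for all
$L\geq L_0$ and $n,N\geq1$. If $f_1,\ldots,f_N:\R^n\to\R$ are odd and
$1$-Lipschitz and $X$ is a standard Gaussian vector in $\R^n$, then
\[
\PP\Bigl(\max_j|f_j(X)|\leq(1+\eps)\sqrt{2L}\Bigr)\geq(1-2e^{-L})^N.
\]
\end{theorem}

We first prove a product inequality for functions invariant under a circle
action. Let $V=\CC^m$, viewed as a Euclidean space with coordinates
$z_k=a_k+ib_k$. Fix positive integers $\lambda_k$ and let the circle act by
$z_k\mapsto e^{i\lambda_k\theta}z_k$. Denote the generating vector field by
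$\xi$, and put
\[
\omega=\sum_kda_k\wedge db_k,\qquad h=\frac12\sum_k\lambda_k|z_k|^2.
\]
Then $\iota_\xi\omega=-dh$. Equip $V$ with the probability measure whose
density is proportional to $e^{-h}$. For a covector we use the Euclidean norm
$|\cdot|$. For a two-form $\Theta$ at a point, let $\|\Theta\|_*$ be the
infimum of $\sum_i|\varphi_i||\psi_i|$ over all representations
$\Theta=\sum_i\varphi_i\wedge\psi_i$. Neither norm increases under pullback
by a smooth $1$-Lipschitz map.

Call a continuous invariant function $s:V\to\R$ \emph{controlled} if it is
smooth on $\{s>0\}$ and this set carries a smooth invariant one-form $\beta$,
with $\beta$ and $d\beta$ bounded, such that
\begin{equation}\label{eq:control}
|ds|\,|\beta|\leq1,\qquad\beta(\xi)\geq1+\|d\beta\|_*.
\end{equation}

\begin{lemma}\label{lem:product}
If $s_1,\ldots,s_k$ are controlled and $L_1,\ldots,L_k>0$, then
\[
\PP(s_j<L_j\text{ for all }j)\geq\prod_j(1-e^{-L_j}).
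\]
\end{lemma}
\begin{proof}
The first step is the deformation argument of equivariant
localization~\cite{DH,BV,AB}. Let $\alpha$ be a smooth invariant one-form on
$V$ such that $\alpha$ and $d\alpha$ are bounded and $\alpha(\xi)\geq0$. For
$0\leq t\leq1$ put $\omega_t=\omega+t\,d\alpha$ and $h_t=h+t\alpha(\xi)$.
Cartan's formula gives $\iota_\xi\omega_t=-dh_t$. Contracting the identity
$\alpha\wedge\omega_t^m=0$ with $\xi$, we get
$\alpha(\xi)\omega_t^m=m\,dh_t\wedge\alpha\wedge\omega_t^{m-1}$. Hence
\[
\frac{\partial}{\partial t}\bigl(e^{-h_t}\omega_t^m\bigr)
=m\,d\bigl(e^{-h_t}\alpha\wedge\omega_t^{m-1}\bigr).
\]
These forms have Gaussian decay because $h_t\geq h$. By Stokes' theorem,
$\int_Ve^{-h_t}\omega_t^m$ does not depend on $t$. Thus
\begin{equation}\label{eq:local}
\EE\left[e^{-\alpha(\xi)}\,\frac{(\omega+d\alpha)^m}{\omega^m}\right]=1.
\end{equation}

We also need a pointwise estimate. For any covectors $\varphi_i,\psi_i$,
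\begin{equation}\label{eq:pfaff}
\left|\frac{(\omega+\sum_i\varphi_i\wedge\psi_i)^m}{\omega^m}\right|
\leq\prod_i\bigl(1+|\varphi_i||\psi_i|\bigr).
\end{equation}
Indeed, the numerator divided by $m!$ is the sum over $|I|\leq m$ of
\[
\frac{\omega^{m-|I|}}{(m-|I|)!}\wedge
\bigwedge_{i\in I}(\varphi_i\wedge\psi_i).
\]
The Hodge dual of the first factor is $\omega^{|I|}/|I|!$, which has comass
one by Wirtinger's inequality~\cite[1.8.2]{Federer}. So this term is the
volume form $\omega^m/m!$ times a number of absolute value at most
$\prod_{i\in I}|\varphi_i||\psi_i|$.

Fix $0<\eta<1$. The nonincreasing Lipschitz function
\[
g_j(s)=\max\left\{\eta,\,
\min\left\{1,\frac{1-e^{s-L_j}}{1-e^{-L_j}}\right\}\right\}
\]
satisfies $g_j-g_j'\leq(1-e^{-L_j})^{-1}$ almost everywhere. Convolve it with
a smooth probability density supported in a compact subset of $(0,\infty)$
close to $0$. The resulting function $\phi_j$ satisfies the same inequality,
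equals $1$ on a neighborhood of $(-\infty,0]$, and equals $\eta$ on
$[L_j,\infty)$. Put $\mu_j=-\ln\phi_j$, so that $\mu_j,\mu_j'\geq0$.

Let $\beta_j$ be the form attached to $s_j$, and take
$\alpha=\sum_j\mu_j(s_j)\beta_j$, extending each term by zero. This form
meets the requirements for~\eqref{eq:local}, and
\[
d\alpha=\sum_j\bigl(\mu_j'(s_j)\,ds_j\wedge\beta_j+\mu_j(s_j)\,d\beta_j\bigr).
\]
By~\eqref{eq:pfaff} and~\eqref{eq:control}, the expression inside the
expectation in~\eqref{eq:local} is at most
\[
\prod_{j:\,s_j>0}(1+\mu_j')\,e^{\mu_j(\|d\beta_j\|_*-\beta_j(\xi))}
\leq\prod_j(1+\mu_j')\,e^{-\mu_j}=\prod_j(\phi_j-\phi_j'),
\]
where $\mu_j$, $\phi_j$ and their derivatives are evaluated at $s_j$. The
$j$th factor on the right never exceeds $(1-e^{-L_j})^{-1}$, and it equals
$\eta$ when $s_j\geq L_j$. Therefore
\[
1\leq\bigl(\PP(s_j<L_j\text{ for all }j)+\eta\bigr)\prod_j(1-e^{-L_j})^{-1}.
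\]
Let $\eta\to0$.
\end{proof}

By continuity of measure, the lemma also holds for countable families. To
apply it, we place $X$ on a random loop passing through $-X$. A loop with one
frequency appears in the Maurey--Pisier proof of Gaussian
concentration~\cite{Pisier}. We use many frequencies to get the correct
constant in the exponent.

\begin{proof}[Proof of Theorem~\ref{thm:sidak}]
Convolution with a smooth even probability density supported in $B^n$ keeps
each $f_j$ odd and $1$-Lipschitz and changes it by at most $1$. This error is
negligible for large $L$, so we assume that the $f_j$ are smooth. We shall
choose a small $\zeta\in(0,1)$, a large even integer $q\geq8$, a large
integer $D$, and $L_0\geq q$, in this order and independently of $n$ and $N$.
Constants denoted by $C_q$ depend only on $q$. Integrals and $L^q$-norms over
$\TT=\R/2\pi\Z$ are taken with respect to the uniform probability measure.

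\medskip\noindent\textit{The space of loops.}
Let $V$ be the space of loops
\[
x(\theta)=\sqrt2\sum_{\substack{1\leq k\leq D\\ k\text{ odd}}}
\operatorname{Re}\bigl(e^{ik\theta}z_k\bigr),\qquad z_k\in\CC^n.
\]
Its Euclidean norm is the $L^2$-norm of the loop. The circle acts by shifting
$\theta$, and $h=\frac12\sum k\|z_k\|^2$. Put
\[
\sigma_D^2=\sum_{\substack{1\leq k\leq D\\ k\text{ odd}}}\frac2k
=\ln D+O(1),\qquad\Lambda=\sqrt{D+1}.
\]
Then $X=x(0)/\sigma_D$ is a standard Gaussian vector, and for each $\theta$
the linear map $x\mapsto x(\theta)$ has norm at most $\Lambda$.

Fix one of the functions $f=f_j$ and put
$u(\theta)=\sigma_Df(x(\theta)/\sigma_D)$. The map $x\mapsto u$ commutes with
shifts and is $1$-Lipschitz for the $L^2$-norms. Since $f$ is odd,
$u(\theta+\pi)=-u(\theta)$, so $u$ has only odd frequencies. We attach to $f$
a sequence of controlled functions $s_0,s_1,\ldots$ with levels $L_k=(k+1)L$.

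\medskip\noindent\textit{Low frequencies.}
Put $\nu=1/2-2/q$ and $E=\lceil\Lambda^{1/\nu}\rceil$. Let $V'$ be the space
of scalar loops with odd frequencies at most $E$, with $h'$ and $\xi'$
defined as for $V$. Let $v\in V'$ be the Fej\'er mean of $u$ of order $E$.
The Fej\'er multipliers lie in $[0,1]$, so $x\mapsto v$ is a smooth
equivariant $1$-Lipschitz map $V\to V'$.

On $V'\setminus\{0\}$ consider the invariant form
$\beta'=\ip{\xi'}{\cdot}/\|\xi'\|^2$. It satisfies $\beta'(\xi')=1$ and
$|dh'|\,|\beta'|=1$. The coefficients of $d\beta'$ are homogeneous of degree
$-2$. Hence there is $H=H(E,\zeta)>0$ such that $\|d\beta'\|_*\leq\zeta$ on
$\{h'>H\}$. The pullback of $\beta'/(1-\zeta)$ shows that
\[
s_0=(1-\zeta)(h'(v)-H)
\]
is controlled. If $s_0<L$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:low}
|v(0)|\leq\sigma_E\sqrt{2h'(v)}\leq\sigma_E\sqrt{2H+2L/(1-\zeta)}.
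\end{equation}

\medskip\noindent\textit{Small increments.}
For $\eta>0$ put
\[
w_\eta(\theta)=u(\theta+\eta)-u(\theta),\qquad
p_\eta(\theta)=\frac1\eta\int_\theta^{\theta+\eta}u(t)\,dt.
\]
Fix $k\geq1$ and $\eta=2^{-k}$, and omit the subscript $\eta$. For each
$\theta$ we regard $w(\theta)$ and $p(\theta)$ as smooth functions on $V$.
Their differentials satisfy
\[
|dw|\leq2\Lambda,\qquad|dp|\leq\Lambda,\qquad dp(\xi)=w/\eta.
\]
Let $g=\|w\|_q$. On $\{g>0\}$, averaging over $\theta$ defines the invariant
form $\beta_0=g^{1-q}\int_\TT w^{q-1}dp$. We have
\[
dg=g^{1-q}\int_\TT w^{q-1}dw,\qquad
d\beta_0=(q-1)\Bigl(g^{1-q}\int_\TT w^{q-2}\,dw\wedge dp
-g^{-1}dg\wedge\beta_0\Bigr).
\]
Thus $\beta_0(\xi)=g/\eta$, and H\"older's inequality gives
\[
|dg|\leq2\Lambda,\qquad|\beta_0|\leq\Lambda,\qquad
\|d\beta_0\|_*\leq4q\Lambda^2/g.
\]
Set
\[
G=2\Lambda\sqrt{\eta L_k},\qquad s_k=L_k(g/G-1),\qquad
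\beta=2\eta\beta_0/G.
\]
On $\{s_k>0\}$ we get $|ds_k|\,|\beta|\leq1$, $\beta(\xi)\geq2$ and
$\|d\beta\|_*\leq2q/L_k\leq1$. So $s_k$ is controlled. The condition
$s_k<L_k$ means that
\begin{equation}\label{eq:high}
\|w_{2^{-k}}\|_q<4\Lambda\sqrt{(k+1)L}\;2^{-k/2}.
\end{equation}

\medskip\noindent\textit{The value at zero.}
Apply Lemma~\ref{lem:product} to the controlled functions attached to all the
$f_j$, with level $L$ for $s_0$ and level $(k+1)L$ for $s_k$. Since
$\prod_{k\geq1}(1-e^{-kL})\geq1-2e^{-L}$, with probability at least
$(1-2e^{-L})^N$ the bounds~\eqref{eq:low} and~\eqref{eq:high} hold for every
$f_j$ and every $k\geq1$. Assume that they do, and fix $f=f_j$ again.

For $0<\eta<1$, the binary expansion of $\eta$ and~\eqref{eq:high} give
$\|w_\eta\|_q\leq C_q\Lambda\sqrt L\,\eta^{1/2-1/q}$. Also
\[
p_\eta(\theta+\eta)-p_\eta(\theta)
=2\bigl(p_{2\eta}(\theta)-p_\eta(\theta)\bigr)
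=\frac1\eta\int_\theta^{\theta+\eta}w_\eta(t)\,dt.
\]
By H\"older's inequality, this quantity has absolute value at most
$C_q\Lambda\sqrt L\,\eta^\nu$. Summing over the scales $\eta/2,\eta/4,\ldots$
gives a bound of the same form for $|u-p_\eta|$, and hence for
$|u(\theta+\eta)-u(\theta)|$. Consequently
\[
|u(\theta)-u(0)|\leq C_q\Lambda\sqrt L\,|\theta|^\nu
\qquad(|\theta|\leq\pi).
\]
The Fej\'er kernel is nonnegative, has mean one, and is
$O(\min\{E,1/(E\theta^2)\})$. It follows that
\[
|u(0)-v(0)|\leq C_q\Lambda\sqrt L\,E^{-\nu}\leq C_q\sqrt L.
\]
Since $u(0)=\sigma_Df(X)$, this and~\eqref{eq:low} give
\[
\frac{|f(X)|}{\sqrt{2L}}\leq
\frac{\sigma_E}{\sigma_D}\sqrt{\frac1{1-\zeta}+\frac HL}
+\frac{C_q}{\sigma_D}.
\]
As $D\to\infty$, we have $\sigma_D\to\infty$ and
$\sigma_E/\sigma_D\to(1-4/q)^{-1/2}$. Choosing $\zeta$, $q$, $D$ and the
lower bound on $L$ in turn, we make the right-hand side at most $1+\eps$.
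\end{proof}

\section{The growth rate and the scaling limit}\label{sec:growth}

\begin{proposition}\label{prop:lower}
For every $\eps\in(0,1)$ there is $c>0$ such that, for all $n\geq3$ and
$0<\delta<2$,
\[
b_n(\delta)\geq c\,n\exp\bigl((1-\eps)n\delta^2/8\bigr).
\]
\end{proposition}
\begin{proof}
Put $N=b_n(\delta)$ and $L=(1-\eps)n\delta^2/8$. Choose $\zeta>0$ with
$(1+\zeta)\sqrt{1-\eps}<1-\zeta$, and let $L_0$ be given by
Theorem~\ref{thm:sidak} with $\zeta$ in place of $\eps$. If $L<L_0$, Borsuk's
theorem gives $N>n\geq e^{-L_0}ne^L$.

Suppose that $L\geq L_0$. Put $\lambda=(1-\zeta)\sqrt n$, and replace the
functions of Lemma~\ref{lem:functions} by $\lambda f_j(x/\lambda)$. They
remain odd and $1$-Lipschitz. For $\|x\|\geq\lambda$ their maximum is at
least $\lambda\delta/2>(1+\zeta)\sqrt{2L}$. Theorem~\ref{thm:sidak} and the
Chernoff bound for $\|X\|^2$ now give
\[
\exp(-4Ne^{-L})\leq(1-2e^{-L})^N\leq\PP(\|X\|<\lambda)
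\leq\bigl((1-\zeta)e^{\zeta-\zeta^2/2}\bigr)^n\leq e^{-\zeta^2n}.
\]
Hence $N\geq\zeta^2ne^L/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Apply Theorem~\ref{thm:compare}, Lemma~\ref{lem:upper} and
Proposition~\ref{prop:lower} with $\eps/4$. For $n\geq n_0$ and
$\delta\leq\delta_0$ they give
\[
c\,n\exp\bigl((1-\eps/4)^3n\delta^2/8\bigr)\leq\chi_n(\delta)
\leq Cn\exp\bigl((1+\eps/4)n\delta^2/8\bigr).
\]
By~\eqref{eq:scale}, the theorem follows for these $n$ once $r_0$ is close
enough to $1/2$. The finitely many smaller dimensions are covered by changing
$c$ and $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
For $y>1/4$ put $F(n,y)=b_n(y^{-1/2})$. We claim that
\begin{equation}\label{eq:subadd}
F(n_1+n_2,y_1+y_2)\leq F(n_1,y_1)+F(n_2,y_2).
\end{equation}
Take optimal covers of the unit spheres in $\R^{n_1}$ and $\R^{n_2}$. A unit
vector $x=(x_1,x_2)$ satisfies $\|x_i\|^2\geq y_i/(y_1+y_2)$ for some $i$.
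Label $x$ by this $i$ and by a member of the $i$th cover containing
$x_i/\|x_i\|$. If $x,x'$ have the same label, then~\eqref{eq:radial} gives
\[
\|x+x'\|^2\geq\|x_i+x_i'\|^2\geq\|x_i\|\|x_i'\|/y_i\geq1/(y_1+y_2),
\]
which proves~\eqref{eq:subadd}.

By Fekete's lemma, the finite limit $K(s)=\lim_nF(n,sn)/n$ exists for each
$s>0$. The function $K$ is nonincreasing, and it is midpoint convex
by~\eqref{eq:subadd}. Hence it is continuous. For $r=1/2+t/n$ we have
$\delta^{-2}\sim n/(16t)$. Theorem~\ref{thm:compare} and the continuity of
$K$ show that both $\chi_n(\delta)/n$ and $b_n(\delta)/n$ tend to
$\kappa(t)=K(1/(16t))$.

The simplex cover and~\eqref{eq:CV} give $\kappa(t)=1$ for $t<1/4$, and
continuity gives it for $t=1/4$. If $\kappa(t)=1$, then the binomial
coefficient in Proposition~\ref{prop:volume} is $e^{o(n)}$, so
$16t\leq2\pi e$. Finally, $(2r)^n\to e^{2t}$, and Theorem~\ref{thm:growth}
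yields $\ln\kappa(t)\sim2t$.
\end{proof}

\section{Discussion}
Theorem~\ref{thm:threshold} reduces the location of the threshold to the
covering problem, but does not determine the constant: $n(\rho_n-1/2)$ is
only confined between $1/4-o(1)$ and $\pi e/8+o(1)$.

We also do not know whether the factor $1+\eps$ in that theorem can be
removed. Is it true, for large $n$, that $\chi(S^{n-1}(r))=n+1$ only if
$r\leq\rho_n$? A color class may contain two small, nearly antipodal patches.
The majority vote eliminates such patches, at the cost of a slight decrease
of $\delta$.

The Frankl--R\"odl theorem restricts our improvements to large dimensions. In
particular, the arguments give no new bound for $S^2(r)$, and they do not
decide the question from~\cite{CV} of whether the ordinary and measurable
chromatic numbers of every sphere agree.

\begin{thebibliography}{99}
\small

\bibitem{AKKR}
A.~Akhiiarov, M.~Koshelev, A.~Kupavskii, and A.~Raigorodskii.
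A polynomial method over formal power series. arXiv:2610.39460, 2026.

\bibitem{AB}
M.~F. Atiyah and R.~Bott. The moment map and equivariant cohomology.
\emph{Topology}, 23:1--28, 1984.

\bibitem{BL}
I.~B\'ar\'any and L.~Lov\'asz. Borsuk's theorem and the number of facets of
centrally symmetric polytopes. \emph{Acta Math. Acad. Sci. Hungar.},
40:323--329, 1982.

\bibitem{BV}
N.~Berline and M.~Vergne. Z\'eros d'un champ de vecteurs et classes
caract\'eristiques \'equivariantes. \emph{Duke Math. J.}, 50:539--549, 1983.

\bibitem{BEHW}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Learnability and
the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36:929--965, 1989.

\bibitem{Borsuk}
K.~Borsuk. Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are.
\emph{Fund. Math.}, 20:177--190, 1933.

\bibitem{CV24}
D.~Cherkashin and V.~Voronov. On the chromatic number of 2-dimensional
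spheres. \emph{Discrete Comput. Geom.}, 71:467--479, 2024.

\bibitem{CV}
D.~Cherkashin and V.~Voronov. Exact chromatic numbers of small spheres.
arXiv:2611.38307, 2026.

\bibitem{Davies}
J.~Davies. Measurable obstructions for unmeasurable colourings.
arXiv:2610.12301, 2026.

\bibitem{DH}
J.~J. Duistermaat and G.~J. Heckman. On the variation in the cohomology of
the symplectic form of the reduced phase space. \emph{Invent. Math.},
69:259--268, 1982.

\bibitem{Federer}
H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{FR}
P.~Frankl and V.~R\"odl. Forbidden intersections.
\emph{Trans. Amer. Math. Soc.}, 300:259--286, 1987.

\bibitem{Gluskin}
E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their
applications to the geometry of Banach spaces. \emph{Math. USSR-Sb.},
64:85--96, 1989.

\bibitem{HW}
D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries.
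\emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem{Hopf}
H.~Hopf. Eine Verallgemeinerung bekannter Abbildungs- und
\"Uberdeckungss\"atze. \emph{Portugal. Math.}, 4:129--139, 1944.

\bibitem{Kalai}
G.~Kalai. Some old and new problems in combinatorial geometry I: Around
Borsuk's problem. arXiv:1505.04952, 2015.

\bibitem{KL}
P.~Keevash and E.~Long. Forbidden vector-valued intersections.
arXiv:1706.03740, 2017.

\bibitem{LT}
D.~G. Larman and N.~K. Tamvakis. The decomposition of the $n$-sphere and the
boundaries of plane convex domains. \emph{Ann. Discrete Math.},
20:209--214, 1984.

\bibitem{Lovasz}
L.~Lov\'asz. Self-dual polytopes and the chromatic number of distance graphs
on the sphere. \emph{Acta Sci. Math. (Szeged)}, 45:317--323, 1983.

\bibitem{Pisier}
G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In
\emph{Probability and Analysis}, Lecture Notes in Math. 1206, pages 167--241.
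Springer, 1986.

\bibitem{Raigorodskii}
A.~M. Raigorodskii. On the chromatic numbers of spheres in $\R^n$.
\emph{Combinatorica}, 32:111--123, 2012.

\bibitem{RS}
A.~M. Raigorodskii and A.~Sagdeev, 2026. Result quoted from~\cite[\S1]{CV}.

\bibitem{Rogers}
C.~A. Rogers. Covering a sphere with spheres. \emph{Mathematika},
10:157--164, 1963.

\bibitem{Sidak}
Z.~\v{S}id\'ak. Rectangular confidence regions for the means of multivariate
normal distributions. \emph{J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\end{thebibliography}
\end{document}
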